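\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{\bf\Large Gel'fand's inverse problem on graphs:\\ uniqueness among all weighted graphs, and the Kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

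\begin{abstract}
We consider the recovery of a finite weighted graph from its Neumann eigenvalues and the boundary values of its eigenfunctions. Bl{\aa}sten, Isozaki, Lassas and Lu proved uniqueness within the class of graphs satisfying their Two-Points Condition. We prove that such a graph is determined among \emph{all} weighted graphs, provided that each of its boundary vertices has one interior neighbour, and we treat general boundaries as well. The determination is Lipschitz stable and takes polynomially many operations. Uniqueness continues to hold under a strictly weaker Focusing Condition, which allows eigenfunctions that vanish on the boundary. This covers the Kagome lattice, where the Two-Points Condition and unique continuation both fail. Every finite patch of this lattice is determined for the standard Laplacian, and also for arbitrary weights and almost every potential. We show by an example that exceptional weights exist.
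\end{abstract}

\section{Introduction}

Gel'fand's inverse problem \cite{Ge} asks whether a compact Riemannian manifold can be recognized from the Neumann eigenvalues of its Laplacian and the boundary values of the eigenfunctions. This paper concerns the version for finite graphs formulated by Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL}.

Divide the vertices of a finite simple graph into an interior $G$ and a boundary $\p G$. Give each $x\in G$ a mass $\mu_x>0$ and each edge $x\sim y$ a weight $g_{xy}=g_{yx}>0$, and let $q:G\to\R$ be a potential. The Neumann eigenvalue problem is
\begin{equation}\label{neumann}
\begin{aligned}
\frac1{\mu_x}\sum_{y\sim x}g_{xy}\big(\phi(x)-\phi(y)\big)+q(x)\phi(x)&=\lambda\phi(x),&&x\in G,\\
\sum_{x\in G,\ x\sim z}g_{xz}\big(\phi(x)-\phi(z)\big)&=0,&&z\in\p G .
\end{aligned}
\end{equation}
It has $N=|G|$ eigenvalues $\lambda_j$, with eigenfunctions $\phi_j$ orthonormal in $L^2(G,\mu)$. The family $(\lambda_j,\phi_j|_{\p G})_{j=1}^N$ is called the \emph{boundary spectral data}. Two graphs with a common boundary \emph{have the same data} if these families agree for some choice of eigenbases. The problem is to find the interior vertices, the edges and the coefficients from the data.

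A connected graph satisfies the \emph{Two-Points Condition} if every $S\subseteq G$ with $|S|\ge2$ has two extreme points. Here $x\in S$ is \emph{extreme} if it is strictly closer to some boundary vertex than all other points of $S$ are. The main theorem of \cite{BILL} says that two strongly connected graphs with the same data are isomorphic under three hypotheses:
\begin{itemize}\itemsep0pt
\item both satisfy the Two-Points Condition;
\item in both, the interior neighbours of each boundary vertex are pairwise adjacent;
\item the neighbourhoods of the two boundaries are identified in advance.
\end{itemize}
The Kagome lattice is singled out in \cite{BILL,BILL2} as a graph outside this theory, and the stability of the determination is left open in \cite{BILL2}.

We remove the Two-Points Condition from the second graph, weaken it for the first graph, and drop the third hypothesis. The second hypothesis is needed only to exclude an explicit ambiguity at the boundary. We also prove stability, give a reconstruction algorithm, and solve the problem on the Kagome lattice for the standard Laplacian and for generic potentials.

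\subsection{Finite graphs and main results}

We write $\G=(G,\p G,E,\mu,g)$ for a weighted graph as above, $d$ for its graph distance, and set $g_{xy}=0$ when $x\not\sim y$. Throughout, $G$ and $\p G$ are nonempty and every boundary vertex has an interior neighbour. Edges between two boundary vertices do not enter \eqref{neumann}, and isomorphisms are understood to disregard them. Primed symbols refer to a second graph $\G'$ with the same boundary.

For $z\in\p G$ put $\kappa_z=\sum_{x\in G}g_{xz}$. Let $Z$ be the set of boundary vertices that have two distinct non-adjacent interior neighbours. Thus the second hypothesis above reads $Z=Z'=\emptyset$.

We identify a function $u$ satisfying the boundary condition with the vector $(\sqrt{\mu_x}\,u(x))_{x\in G}$ in the Euclidean space $\R^G$, whose standard basis is $(e_x)$. Then $u(z)$ is the inner product of this vector with a vector $b_z$, and the operator in \eqref{neumann} becomes a symmetric matrix $H$. Explicitly, for $x\ne y$ in $G$,
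\begin{equation}\label{Hb}
b_z(x)=\frac{g_{xz}}{\kappa_z\sqrt{\mu_x}},\qquad
H_{xy}=-\frac{g_{xy}}{\sqrt{\mu_x\mu_y}}-\sum_{z\in\p G}\kappa_zb_z(x)b_z(y).
\end{equation}
Let $\cN\subseteq\R^G$ be the span of the eigenfunctions that vanish on $\p G$. Put
\begin{equation}\label{Adef}
A=cI-H-\sum_{z\in Z}\kappa_zb_zb_z^{T},
\end{equation}
with $c$ so large that the diagonal of $A$ is positive. The entries of $A$ are then nonnegative.

\begin{definition}
Let $S\subseteq G$, and let $P_S$ be the coordinate projection onto $\R^S$. Put $v_p=b_p$ for $p\in\p G$ and $v_p=Ae_p$ for $p\in G$. The \emph{waves in $S$} are the vectors
\[
w_{p,t}=(P_SA)^tP_Sv_p,\qquad p\in(G\cup\p G)\setminus S,\quad t=0,1,2,\dots
\]
\end{definition}

The wave $w_{p,t}$ is nonnegative. It is supported exactly on the points that can be reached from $p$ in at most $t+1$ steps inside $S$ (Lemma \ref{front}). In particular, two waves are orthogonal if and only if their supports are disjoint.

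\begin{definition}\label{focal}
Given waves $f_1,f_2$ in $S$, a \emph{test wave} is a wave in $S$ orthogonal to at least one of them. A point $x$ is \emph{focal in $S$} if $f_1,f_2$ can be chosen so that $\supp f_1\cap\supp f_2=\{x\}$ and every $W\in\R^S$ orthogonal to all test waves belongs to $\R e_x+\cN$.
\end{definition}

\begin{assumption}[Focusing Condition]\label{FC}
\leavevmode
\begin{enumerate}\itemsep0pt
\item[(1)] Every nonempty $S\subseteq G$ has a focal point.
\item[(2)] The restriction of $H$ to $\cN$ has at most one eigenvalue.
\end{enumerate}
\end{assumption}

The Two-Points Condition implies the Focusing Condition, with $\cN=0$, for all weights and potentials (Proposition \ref{caps}). Hence Theorems \ref{T1}--\ref{T3} all apply when $\G$ satisfies the Two-Points Condition.

\begin{main}\label{T1}
Let $(\G,q)$ satisfy the Focusing Condition. Let $(\G',q')$ be any weighted graph with potential that has the same data and satisfies $\kappa'_z=\kappa_z$ for $z\in Z$. Then there is a bijection $\Phi:G\to G'$ that carries $H$ to $H'$ and each $b_z$ to $b'_z$. Extended by the identity on the boundary, $\Phi$ is an isomorphism of graphs in each of the following cases:
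\begin{enumerate}\itemsep0pt
\item[(a)] every boundary vertex has exactly one interior neighbour in $\G$;
\item[(b)] $\kappa'_z=\kappa_z$ for all $z\in\p G$;
\item[(c)] $Z=Z'=\emptyset$.
\end{enumerate}
\end{main}

In case (a) the set $Z$ is empty, so nothing is assumed about $\G'$ beyond its data. Case (c) contains \cite[Theorem 1]{BILL}.

\begin{remark*}
Some hypothesis is unavoidable when a boundary vertex $z$ has several interior neighbours. Multiply all $g_{xz}$ by $\theta>0$, and add $(1-\theta)g_{xz}g_{yz}/\kappa_z$ (computed with the old weights) to $g_{xy}$ for all distinct interior neighbours $x,y$ of $z$. This preserves $H$ and the boundary vectors. If $z\in Z$, any $\theta<1$ creates an edge. If $z\notin Z$, a suitable $\theta>1$ removes one.
\end{remark*}

\begin{main}\label{T2}
Under the hypotheses of Theorem \ref{T1}, identify $G'$ with $G$ by $\Phi$. Then $\mu=\mu'$ if and only if $q=q'$. If these equalities hold, then $g=g'$ on all edges between interior vertices in case {\rm(a)}, and on all edges meeting $G$ in case {\rm(b)}.
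\end{main}

This contains \cite[Theorem 2]{BILL}, where the weights of all boundary edges are given.

\begin{main}\label{T3}
Let $(\G,q)$ satisfy the Focusing Condition with $\cN=0$.
\begin{enumerate}
\item[(1)] There are $\eps_0,C>0$, depending only on $(\G,q)$, with the following property. Let $(\G',q')$ be any weighted graph with potential such that $|G'|=N$, $\kappa'=\kappa$ on $Z$, and
\[
|\lambda_j-\lambda_j'|+|\phi_j(z)-\phi'_j(z)|\le\eps\le\eps_0\qquad(1\le j\le N,\ z\in\p G).
\]
Then, after a suitable identification of $G'$ with $G$,
\[
\|H-H'\|+\max_{z\in\p G}\|b_z-b_z'\|\le C\eps .
\]
\item[(2)] Given the data and the numbers $(\kappa_z)_{z\in Z}$, one can compute $H$ and the $b_z$, up to the labelling of $G$. The number of arithmetic operations, comparisons and square roots required is polynomial in $N+|\p G|$.
\end{enumerate}
\end{main}

When $Z=Z'=\emptyset$, the edges correspond to the nonzero entries in \eqref{Hb}. Part (1) then shows that the graphs are isomorphic as soon as these entries, for both graphs, exceed $C\eps$ in modulus. We do not claim that the Focusing Condition is necessary for uniqueness, or that $C$ is uniform in the graph.

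\subsection{Earlier results and related problems}

On manifolds, Gel'fand's problem was solved by the boundary control method of Belishev and Kurylev \cite{BK} together with Tataru's unique continuation theorem \cite{Ta}; see \cite{KKL}. For graphs of unknown structure, the theorem of \cite{BILL} has been applied to heat equations and random walks \cite{BILL2} and to scattering on perturbed lattices \cite{BEILL}. These uniqueness results hold within the class defined by the Two-Points Condition. Without assumptions, uniqueness is false \cite{BILL2}. The one result we know with an unrestricted second graph concerns trees: Ilmavirta, Lassas, Lu, Oksanen and Ylinen \cite{ILLOY} determine a tree from the distances between its leaves among all graphs with the same number of vertices.

More is known when the graph is given and only coefficients are sought. Zero forcing conditions suffice in \cite{BM,WTC}. Li, Gao, Geng and Yang \cite{LGGY} reconstruct vertex weights under a foliation condition, and point out that the proof in \cite{BILL} gives no procedure for computing the graph. Moradifam and Waite \cite{MW} prove Lipschitz stability for wave speeds on a known graph with a zero forcing set of observed vertices. The conditions in these works imply unique continuation. The failure of unique continuation on the Kagome lattice is discussed in \cite{AIM}.

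Our proof builds on two earlier ideas. From \cite{BILL} we take the use of wavefronts and extreme points to isolate vectors supported at one vertex. The second idea is that nonnegativity and a rank condition can identify one column of a nonnegative matrix factorization. When $f_1=f_2$ and $\cN=0$, our basic step is a symmetric form of the restricted data-based uniqueness theorem of chemometrics, proved rigorously by Gillis and Rajk\'o \cite{GR}, who also apply it sequentially. Here we use intersections of two waves, turn each identified vertex into a new source, and allow the waves not to span the whole space. The counterexample in Theorem \ref{T4}(3) reflects the known non-uniqueness of completely positive factorizations on a cycle; see \cite{SM}. The proofs below do not depend on any of these results.

\subsection{Examples}

We begin with a criterion that does not involve the weights. A \emph{cap} of $S\subseteq G$ is a set $\{y\in S:d(p,y)\le k\}$, where the centre $p$ is any vertex outside $S$ and $k$ is an integer.

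\begin{proposition}\label{caps}
Suppose that every nonempty $S\subseteq G$ has caps $D_1,D_2$ meeting in a single point $x$, with the following property: each nonempty $T\subseteq S\setminus\{x\}$ has exactly one point in some cap that is disjoint from $D_1$ or from $D_2$. Then the Focusing Condition holds, with $\cN=0$, for all $\mu,g,q$. The hypothesis follows from the Two-Points Condition.
\end{proposition}

\begin{proof}
Let $y$ belong to a cap $D$. On a shortest path from the centre of $D$ to $y$, let $p$ be the last vertex outside $S$, and let $t+1$ be the remaining length. By Lemma \ref{front}, $y\in\supp w_{p,t}\subseteq D$. In particular there are waves $f_i$ with $x\in\supp f_i\subseteq D_i$.

Let $W\in\R^S$ be orthogonal to the test waves, and suppose that $T=\supp W\setminus\{x\}$ is nonempty. The hypothesis and the previous paragraph give a test wave whose support misses $x$ and contains exactly one point of $T$. This wave is not orthogonal to $W$, a contradiction. Hence $W\in\R e_x$, and $\cN=0$ by Lemma \ref{invisible}.

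Under the Two-Points Condition, let $x$ be an extreme point of $S$ and take $D_1=D_2=\{x\}$. The set $T\cup\{x\}$ has an extreme point $y\ne x$, so some cap meets $T\cup\{x\}$ in $y$ alone.
\end{proof}

\begin{example}
Trees with their leaves as boundary, and the square, triangular, hexagonal and graphite lattices with the perturbations listed in \cite[Section 1.3]{BILL}, satisfy the Two-Points Condition. Theorems \ref{T1}--\ref{T3} apply to all of them.
\end{example}

\begin{example}
Take the square grid $G=\{1,\dots,m\}\times\{1,\dots,n\}$. Attach pendant boundary vertices at the positions $(i,n+1)$, $1\le i\le m$, and only two more, at $(0,1)$ and $(m+1,1)$. We verify the hypothesis of Proposition \ref{caps}.

Let $x$ be a lowest point of $S$, and move the origin to $x$. Given $T$, let $y$ be a highest point of $T$, so that $y_2\ge0$ and $y\neq0$. The cap $D=\{v\in S:|v_1-y_1|\le v_2-y_2\}$ is centred at the boundary vertex above $y$, and it meets $T\cup\{x\}$ only in $y$. If $x$ is not in the bottom row, the vertex below it gives the cap $D_1=D_2=\{x\}$. Otherwise the two lower boundary vertices give the caps $D_{1,2}=\{v\in S:v_2\pm v_1\le0\}$, which meet only in $x$. One of the numbers $y_2\pm y_1$ is positive, so $D$ misses $D_1$ or $D_2$.

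Thus $m+2$ boundary vertices suffice for all weights. The Two-Points Condition requires at least $\min(n-2,2m-4)$ pendant boundary vertices, wherever they are attached. Indeed, consider the set of four neighbours of a vertex $v$ off the perimeter. It has a unique nearest point only from sites in the row or column of $v$. So either every inner row carries a boundary vertex, or every inner column carries two.
\end{example}

Our main example is the Kagome lattice
\[
\K=\Z^2\setminus(2\Z+1)^2,
\]
in which two sites are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The deleted points are the centres of its hexagons. A \emph{Kagome patch} is a finite set $G\subset\K$ with the induced edges, in which each lattice edge leaving $G$ ends in a boundary vertex of its own. This is case (a) of Theorem \ref{T1}.

Let $G^\circ$ consist of the sites of $G$ with all four lattice neighbours in $G$. For the standard Laplacian, each hexagon in $G^\circ$ supports an alternating eigenfunction with eigenvalue $6$. So $\cN\ne0$, and the Two-Points Condition fails, whenever such a hexagon exists.

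\begin{main}\label{T4}
Let $\G$ be a Kagome patch.
\begin{enumerate}\itemsep0pt
\item[(1)] The Focusing Condition holds for $\mu\equiv1$, $g\equiv1$, $q=0$.
\item[(2)] For arbitrary $\mu$ and $g$, it holds with $\cN=0$ for all $q$ outside a finite union of affine hyperplanes in $\R^G$.
\item[(3)] Let $G^\circ$ contain a hexagon, and let $\mu\equiv1$, $q=0$. There are edge weights $g,g'$, arbitrarily close to $1$, that give the same data, although no automorphism fixing the boundary carries $g$ to $g'$.
\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, the patch is therefore determined by its data among all weighted graphs.
\end{main}

Section \ref{s2} collects the linear algebra. Section \ref{s3} studies the propagation of waves, mainly on the Kagome lattice. The four theorems are proved in Section \ref{s4}; only Theorem \ref{T4} uses the Kagome lemmas.

\section{Preliminaries}\label{s2}

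The boundary condition says that $u(z)=\kappa_z^{-1}\sum_{x\in G}g_{xz}u(x)$. Substituting this in \eqref{neumann} gives \eqref{Hb}. The constant function $1$ corresponds to the vector $\sqrt\mu$, so
\begin{equation}\label{const}
H\sqrt\mu=q\sqrt\mu,\qquad\langle b_z,\sqrt\mu\rangle=1 .
\end{equation}
For $x\neq y$ we have
\begin{equation}\label{Aoff}
A_{xy}=\frac{g_{xy}}{\sqrt{\mu_x\mu_y}}+\sum_{z\in\p G\setminus Z}\kappa_zb_z(x)b_z(y).
\end{equation}
By the definition of $Z$, this is positive if $x\sim y$ and zero otherwise.

Put $V=\cN^\perp$. Then $b_z\in V$ for all $z$, and $A=cI-H$ on $\cN$. Hence $\cN$ and $V$ are invariant under $A$, and all waves in $G$ lie in $V$.

\begin{lemma}\label{invisible}
Suppose that Definition \ref{focal} is satisfied for $S=G$ with a subspace $\mathcal M\subseteq\cN$ in place of $\cN$. Then $\cN=\mathcal M$.
\end{lemma}

\begin{proof}
Any $W\in\cN$ is orthogonal to all waves in $G$, so $W=\gamma e_x+W_0$ with $W_0\in\mathcal M$. Pairing with $f_1\in V$ gives $\gamma f_1(x)=0$, whence $\gamma=0$.
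\end{proof}

Now let $\G'$ be a second graph with $|G'|=N$ and $\kappa'=\kappa$ on $Z$. We define
\[
A'=cI-H'-\sum_{z\in Z}\kappa_zb_z'(b_z')^T,
\]
using the set $Z$ of the \emph{first} graph. Formula \eqref{Aoff} holds with primed weights, so $A'$ has nonnegative entries once $c$ is large. Let $U_0:\R^G\to\R^{G'}$ be the orthogonal map that sends each $\phi_j$ to $\phi'_j$.

\begin{lemma}\label{U0}
If the two graphs have the same data, then $U_0b_z=b'_z$ and $U_0A=A'U_0$. If Assumption \ref{FC}(2) also holds, there is $a\in\R$ such that
\begin{equation}\label{range}
(A-a)\R^G\subseteq V,\qquad(A'-a)\R^{G'}\subseteq U_0V .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $b_z=\sum_j\phi_j(z)\phi_j$ and $U_0H=H'U_0$. For the second, choose $a$ with $A=aI$ on $\cN$. The range of the symmetric matrix $A-a$ is orthogonal to $\cN$. Conjugating by $U_0$ gives the statement for $A'$.
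\end{proof}

\section{Wave Propagation}\label{s3}

\begin{lemma}\label{front}
The wave $w_{p,t}$ in $S$ is nonnegative. Its support is the set of $y\in S$ joined to $p$ by a path of length at most $t+1$ whose vertices other than $p$ lie in $S$. The Focusing Condition does not depend on the choice of $c$.
\end{lemma}

\begin{proof}
The vector $P_Sv_p$ is positive on the neighbours of $p$ in $S$ and zero elsewhere. By \eqref{Aoff}, applying $P_SA$ preserves nonnegativity and enlarges the support by its neighbours in $S$. So the supports are as stated; they are independent of $c$ and increase with $t$. The test waves issued from a given $p$ therefore form an initial segment of the sequence $(w_{p,t})_t$. The span of such a segment is unchanged when a scalar is added to $A$.
\end{proof}

For the rest of this section, $\G$ is a Kagome patch. Let $h$ range over the six linear forms $\pm i,\pm j,\pm(i+j)$ on $\Z^2$. They are permuted by the rotations of $\K$ about the centre of a hexagon. The level sets of $h$ in $\K$ will be called \emph{rows}. The following facts are read off for $h=j$ and hold for every $h$ by symmetry.
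\begin{itemize}\itemsep0pt
\item The rows are alternately \emph{full} (an infinite path) and \emph{sparse} (without edges).
\item The edges of a full row are alternately the bases of triangles with apex in the next row and in the previous row. Every triangle arises in this way.
\item Every site lies in two triangles, one reaching the next row and one reaching the previous row.
\end{itemize}
For a given site $x$, put $r(y)=\max_hh(y-x)$. This function changes by at most $1$ along an edge and vanishes only at $x$. The row $h(y-x)=\ell\geq1$ contains at most $\ell+1$ sites with $r=\ell$.

Let $\cA$ be a symmetric matrix indexed by $\K$, whose off-diagonal entries are positive on the lattice edges and zero elsewhere. We require that $\cA$ agree with $A$ on $G\times G$, except possibly at the diagonal entries of sites in $G\setminus G^\circ$. Vectors in $\R^G$ are extended by zero. Our first lemma transfers the problem from $S$ to the whole lattice.

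\begin{lemma}\label{transfer}
Every nonempty $S\subseteq G$ has a point $x$ and waves $f_1,f_2$, with $\supp f_1\cap\supp f_2=\{x\}$, such that every $W\in\R^S$ orthogonal to the test waves satisfies
\begin{equation}\label{late}
(\cA^tW)(y)=0\qquad\text{for }y\in\K\setminus G^\circ,\quad0\le t<r(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ minimize $2i+j$ on $S$. For each lattice neighbour $p\notin S$ of $x$, there is a wave whose support contains $x$ and consists of neighbours of $p$. Indeed, take $w_{p,0}$ if $p\in G$, and otherwise the first wave from a boundary vertex attached to $x$.

If $p=x-(1,0)$ belongs to $\K$, its only neighbour in $S$ is $x$, and we take the corresponding wave for both $f_1$ and $f_2$. Otherwise $x$ has the neighbours $x+(-1,1)$ and $x+(0,-1)$, which lie outside $S$, and we take their waves. By the minimality of $x$, in both cases
\[
x\in\supp f_1\subseteq\{x,x+(0,1)\},\qquad x\in\supp f_2\subseteq\{x,x+(1,-1)\}.
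\]
Each of the six forms is nonpositive at $(0,1)$ or at $(1,-1)$. The sites at lattice distance less than $r(y)$ from $y$ all satisfy $h(\cdot-x)>0$ for a form $h$ attaining $r(y)$. Hence any wave supported on these sites is a test wave.

Put $u_t=(P_SA)^tW$, so that $\langle W,w_{p,t}\rangle=\langle u_t,v_p\rangle$. The test waves from $\p G$ and from $G\setminus S$ give, respectively,
\begin{align}
u_t(y)&=0&&\text{if }y\notin G^\circ,\ t<r(y),\label{u1}\\
(Au_t)(y)&=0&&\text{if }y\in G\setminus S,\ t+1<r(y).\label{u2}
\end{align}
Note that \eqref{u1} is trivial for $y\notin S$.

We claim that $(\cA u_t)(y)=u_{t+1}(y)$ whenever $t+1<r(y)$. If $y\in G$, then $(\cA u_t)(y)=(Au_t)(y)$ by \eqref{u1}. This equals $u_{t+1}(y)$ by definition when $y\in S$, and by \eqref{u2} otherwise. If $y\notin G$, then $y$ and its neighbours lie outside $G^\circ$ and have $r>t$, so both sides vanish.

By induction on $t$, the claim gives $(\cA^tW)(y)=u_t(y)$ for $t<r(y)$. Now \eqref{late} follows from \eqref{u1}.
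\end{proof}

We first solve \eqref{late} for the standard weights.

\begin{lemma}\label{flat}
Let $\cA$ be the adjacency matrix of $\K$ plus a scalar. If $x\in G$ and $W\in\R^G$ satisfies \eqref{late}, then $W=\gamma e_x+W_0$, where $W_0$ is supported in $G^\circ$ and sums to zero over every triangle.
\end{lemma}

\begin{proof}
Let $\Sigma u(\tau)$ be the sum of $u$ over a triangle $\tau$. We use the classical fact that $B=\Sigma^T\Sigma$ is the adjacency matrix plus $2I$. It shows that \eqref{late} holds with $B$ in place of $\cA$. Fix $h$. Call $h(y-x)$ the height of a site $y$, and let the height of a triangle be the least height of its vertices.

Suppose that $u$ is finitely supported and that the highest triangles on which $\Sigma u\ne0$ have height $m$. Then $Bu$ vanishes above height $m+1$. At a site of height $m+1$, it equals the value of $\Sigma u$ on the lower triangle of that site. So $Bu$ does not vanish identically on the row of height $m+1$.

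We claim that $\Sigma Bu$ is nonzero on some triangle of height $m+1$. This is clear if the row is sparse, since each such triangle has just one vertex in it. If the row is full, let $y$ be its first site with $Bu(y)\neq0$. The neighbour of $y$ in the row that shares its lower triangle has the same value, so it comes after $y$. The neighbour sharing its upper triangle thus comes before $y$ and has value zero. This proves the claim.

Assume that $\Sigma W\neq0$, and let $m$ be the greatest height in its support. By induction, for each $t\ge1$ there is a site $y$ of height $m+t$ with $(B^tW)(y)\ne0$. For large $t$ this site is outside $G$, so \eqref{late} gives $t\ge r(y)\ge m+t$. Hence $m\le0$.

It follows that on each triangle in $\supp\Sigma W$, each of the six functions $h(\cdot-x)$ takes a nonpositive value. A triangle is the set of all points of $\Z^2$ at which $i$, $j$ and $i+j$ lie within their ranges on that triangle. So each of these triangles contains $x$.

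The two triangles at $x$ have opposite orientations, and the triangles of either orientation partition $\K$. Therefore $\Sigma W$ equals $\gamma=\sum_yW(y)$ on both of them, and $W_0=W-\gamma e_x$ satisfies $\Sigma W_0=0$. This also holds if $\Sigma W=0$.

By \eqref{late} with $t=0$, $W_0$ is supported in $G^\circ\cup\{x\}$. If $x\notin G^\circ$, some triangle at $x$ contains a site outside $G$. Its two vertices other than $x$ are then outside $G^\circ$, so $W_0(x)=0$.
\end{proof}

For general weights we need a non-resonance condition. Fix $h$ and a full row, and label its sites consecutively as $\dots,p_k,\bar p_k,p_{k+1},\bar p_{k+1},\dots$. Choose the labels so that $p_k,\bar p_k$ have a common neighbour $s_k$ in the next row, and $\bar p_{k-1},p_k$ have a common neighbour $o_k$ in the previous row. Define
\begin{gather*}
\theta_k=\frac{\cA(s_k,p_k)}{\cA(s_k,\bar p_k)},\qquad
\sigma_k=\frac{\cA(o_k,p_k)}{\cA(o_k,\bar p_{k-1})},\\
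\alpha_k=\cA(p_k,p_k)-\theta_k\cA(p_k,\bar p_k)-\sigma_k\cA(\bar p_{k-1},p_k),\\
\beta_k=\cA(\bar p_k,\bar p_k)-\theta_k^{-1}\cA(p_k,\bar p_k)-\sigma_{k+1}^{-1}\cA(\bar p_k,p_{k+1}).
\end{gather*}
We call $\cA$ \emph{non-resonant} if, for every $h$ and every full row,
\begin{equation}\label{nonres}
\alpha_k\ne\beta_l\qquad\text{whenever }p_k,\bar p_l\in G^\circ .
\end{equation}

\begin{lemma}\label{generic}
If $\cA$ is non-resonant, $x\in G$, and $W\in\R^G$ satisfies \eqref{late}, then $W\in\R e_x$.
\end{lemma}

\begin{proof}
Consider the formal series $R(y)=\sum_{t\ge0}(\cA^tW)(y)\zeta^{-t-1}$. It satisfies
\begin{equation}\label{res}
(\zeta-\cA)R=W .
\end{equation}
Call $y$ \emph{quiet} if $R(y)=O(\zeta^{-r(y)-1})$. The site $x$ is quiet, and so are all sites outside $G^\circ$. A quiet site $y\neq x$ has $W(y)=0$, so it suffices to prove that all sites are quiet.

Suppose not, and choose a non-quiet site $y$ with $\ell=r(y)\geq1$ maximal. Write $\equiv$ for equality modulo $O(\zeta^{-\ell-1})$, so that $R(y)\not\equiv0$. If $r(p)>\ell$, then $W(p)=0$ and $\zeta R(p)\equiv0$. Hence \eqref{res} gives
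\begin{equation}\label{outer}
\sum_{v\sim p,\ r(v)\le\ell}\cA(p,v)R(v)\equiv0\qquad\text{when }r(p)>\ell .
\end{equation}
In particular, $y$ cannot be the only neighbour of such a $p$ with $r\le\ell$. Taking $p=2y-x$ excludes $\ell=1$. Choose $h$ with $h(y-x)=\ell$. Taking for $p$ a neighbour of $y$ in the next row excludes the case that the row of $y$ is sparse. So $\ell\ge2$ and the row is full.

Label this row as above and put $F_k=R(p_k)$. We have $R(s_k)\equiv0$, and \eqref{outer} at $s_k$ gives $R(\bar p_k)\equiv-\theta_kF_k$. Equation \eqref{res} at $p_k$ and at $\bar p_{k-1}$ therefore reads, modulo $O(\zeta^{-\ell})$,
\begin{align*}
W(p_k)={}&\big(\zeta-\cA(p_k,p_k)+\theta_k\cA(p_k,\bar p_k)\big)F_k\\
&+\theta_{k-1}\cA(\bar p_{k-1},p_k)F_{k-1}-\cA(o_k,p_k)R(o_k),\\
W(\bar p_{k-1})={}&-\big(\theta_{k-1}(\zeta-\cA(\bar p_{k-1},\bar p_{k-1}))+\cA(p_{k-1},\bar p_{k-1})\big)F_{k-1}\\
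&-\cA(\bar p_{k-1},p_k)F_k-\cA(o_k,\bar p_{k-1})R(o_k).
\end{align*}
Subtracting $\sigma_k$ times the second equation from the first eliminates $R(o_k)$. We obtain
\begin{equation}\label{rec}
(\zeta-\alpha_k)F_k+\sigma_k\theta_{k-1}(\zeta-\beta_{k-1})F_{k-1}=\gamma_k+O(\zeta^{-\ell}),\qquad\gamma_k\in\R .
\end{equation}

Let $k_0\le k\le k_1$ be a maximal interval of indices with $F_k\not\equiv0$. One exists because $R(y)\not\equiv0$. The corresponding sites $p_k,\bar p_k$ have $r\ge\ell$ and $R\not\equiv0$, so they are not quiet. They therefore lie in $G^\circ$ and have $r=\ell$. Thus $n=k_1-k_0+1$ satisfies $2n\le\ell+1$, and so $n<\ell$.

Starting from $F_{k_0-1}\equiv0$, solve \eqref{rec} successively for $k=k_0,\dots,k_1$. This gives $F_{k_1}\equiv P/Q$, where $P$ is a polynomial and $Q=\prod_{k=k_0}^{k_1}(\zeta-\alpha_k)$. Since $F_{k_1+1}\equiv0$, the next equation yields
\[
\sigma_{k_1+1}\theta_{k_1}(\zeta-\beta_{k_1})P-\gamma_{k_1+1}Q=O(\zeta^{n-\ell}).
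\]
The left side is a polynomial and $n<\ell$, so it vanishes identically. By \eqref{nonres}, $Q(\beta_{k_1})\ne0$. Hence $\gamma_{k_1+1}=0$, and then $P=0$. This contradicts $F_{k_1}\not\equiv0$.
\end{proof}

\section{The Inverse Spectral Problem}\label{s4}

The data provide the orthogonal equivalence $U_0$. We show, one vertex at a time, that it can be replaced by a permutation. The only property of $\G'$ that we use is the nonnegativity of $A'$ and of the $b'_z$.

\subsection{Identification of the vertices}

In this subsection we assume the hypotheses of Theorem \ref{T1}. For $K\subseteq G$ put $V_K=V+\R^K$. By \eqref{range}, this space is invariant under $A$.

\begin{definition}
A \emph{matching on $K$} is a linear isometry $U:V_K\to\R^{G'}$ with the following properties.
\begin{enumerate}\itemsep0pt
\item[(i)] $U=U_0$ on $V$, and $UA=A'U$ on $V_K$.
\item[(ii)] For $y\in K$, the vector $\psi_y=Ue_y$ is nonnegative, and $Uu=u(y)\psi_y$ on $\supp\psi_y$ for every $u\in V_K$.
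\end{enumerate}
\end{definition}

The vectors $\psi_y$ are orthonormal and nonnegative, so their supports are disjoint. We do not yet know that these supports are single points.

\begin{lemma}\label{extend}
If $x$ is focal in $S=G\setminus K$, then every matching on $K$ extends to a matching on $K\cup\{x\}$.
\end{lemma}

\begin{proof}
Let $S'=G'\setminus\bigcup_{y\in K}\supp\psi_y$. For $u\in V_K$ we have $P_Su=u-\sum_{y\in K}u(y)e_y\in V_K$, and (ii) gives $UP_Su=P_{S'}Uu$. Consequently every wave in $S$ belongs to $V_K$, and
\[
Uw_{p,t}=(P_{S'}A')^tP_{S'}v'_p,
\]
where $v'_p=b'_p$ for $p\in\p G$ and $v'_p=A'\psi_p$ for $p\in K$. So $U$ maps waves to nonnegative vectors supported in $S'$. Being an isometry, it maps orthogonal waves to vectors with disjoint supports.

Let $f_1,f_2$ be as in Definition \ref{focal}, and put $T=\supp Uf_1\cap\supp Uf_2\subseteq S'$. For $x'\in T$, let $W\in V_K$ represent the functional $u\mapsto(Uu)(x')$ on $V_K$. Then $W(y)=\psi_y(x')=0$ for $y\in K$. Moreover $W$ is orthogonal to every test wave, because the image of a test wave vanishes on $T$. Since $x$ is focal,
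\[
W=\psi(x')e_x+W_0,\qquad\psi(x')\in\R,\quad W_0\in\cN .
\]
The vector $W_0$ vanishes on $K$ and is orthogonal to $V$, so it is orthogonal to $V_K$. Extending $\psi$ by zero outside $T$, we have proved that
\begin{equation}\label{onT}
Uu=u(x)\psi\quad\text{on }T,\qquad u\in V_K .
\end{equation}
Taking $u=f_1$ shows that $\psi>0$ on $T$. Also,
\[
f_1(x)f_2(x)=\langle f_1,f_2\rangle=\langle Uf_1,Uf_2\rangle=f_1(x)f_2(x)\|\psi\|^2,
\]
so $\|\psi\|=1$. By \eqref{onT}, $\langle Uu,\psi\rangle=\langle u,e_x\rangle$ for $u\in V_K$. Hence $\|Uu+s\psi\|=\|u+se_x\|$ for all $s\in\R$. Setting $Ue_x=\psi$ therefore gives a well-defined isometric extension to $V_{K\cup\{x\}}$, whether or not $e_x\in V_K$. It satisfies (ii), by \eqref{onT} and because $T\subseteq S'$.

It remains to check that $UAe_x=A'\psi$. By \eqref{range}, both $U(A-a)e_x$ and $(A'-a)\psi$ lie in $UV$. For $v\in V$,
\[
\langle(A'-a)\psi,Uv\rangle=\langle\psi,U(A-a)v\rangle=\langle e_x,(A-a)v\rangle=\langle U(A-a)e_x,Uv\rangle .
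\]
So the two vectors are equal.
\end{proof}

\subsection{Determination from the spectral data}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{U0}, $U_0|_V$ is a matching on the empty set. Applying Lemma \ref{extend} $N$ times gives a matching $U$ on $G$. The $N$ vectors $Ue_y$ are nonnegative unit vectors with disjoint supports in a set of $N$ points. So $Ue_y=e_{\Phi(y)}$ for a bijection $\Phi$. Since $Ub_z=b'_z$ and $UA=A'U$, we also have $UH=H'U$.

Identify $G'$ with $G$ by $\Phi$. The interior neighbours of $z\in\p G$ form the support of $b_z$, so they are the same in both graphs. For $x\neq y$ in $G$, \eqref{Hb} gives
\begin{equation}\label{compare}
\frac{g_{xy}}{\sqrt{\mu_x\mu_y}}-\frac{g'_{xy}}{\sqrt{\mu'_x\mu'_y}}=\sum_{z\in\p G}(\kappa'_z-\kappa_z)b_z(x)b_z(y).
\end{equation}
If the right side vanishes, $x$ and $y$ are adjacent in both graphs or in neither. It always vanishes in cases (a) and (b). If it is nonzero in case (c), then $x$ and $y$ have a common boundary neighbour, so they are adjacent in both graphs.
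\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $H=H'$, \eqref{const} shows that $\mu=\mu'$ implies $q=q'$. Conversely, let $q=q'$. By \eqref{const} for $\G'$, we have $(H-q)\sqrt{\mu'}=0$ and $\langle b_z,\sqrt{\mu'}\rangle=1$. So the function $\sqrt{\mu'/\mu}$, extended by $1$ to $\p G$, is harmonic at the interior vertices of $\G$.

Every interior vertex is connected to $\p G$. Otherwise the set of exceptions would carry only zero waves and would have no focal point. The maximum principle now gives $\mu=\mu'$. The claims about $g$ follow from \eqref{compare} and the formula $g_{xz}=\kappa_z\sqrt{\mu_x}\,b_z(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $x$ is focal in $S$, the test waves vanish at $x$. As $\cN=0$, they span $\R^{S\setminus\{x\}}$.

(1) For each nonempty $S$, fix a focal point, its waves $f_1,f_2$, and a finite spanning family of test waves. All implied constants below depend only on these choices and on $(\G,q)$. For $\eps\le1$, the norms of $H'$ and $b'_z$ are bounded by the data. So one value of $c$ makes $A'$ nonnegative for every admissible $\G'$. As in Lemma \ref{U0},
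\begin{equation}\label{approx}
\begin{gathered}
U_0b_z=b'_z+O(\eps),\qquad U_0H=H'U_0+O(\eps),\\
U_0A=A'U_0+O(\eps).
\end{gathered}
\end{equation}

Suppose that $\Phi:K\to G'$ is injective and that $U_0e_y=e_{\Phi(y)}+O(\eps)$ for $y\in K$. Put $S=G\setminus K$ and $S'=G'\setminus\Phi(K)$, and let $x$ be the chosen focal point of $S$. Then $U_0P_S=P_{S'}U_0+O(\eps)$. For each of the chosen waves $w$ in $S$, the same defining formula with $A'$, $b'_z$, $e_{\Phi(y)}$ and $P_{S'}$ gives a nonnegative vector $w'\in\R^{S'}$ with $U_0w=w'+O(\eps)$.

For small $\eps$ we have $\langle f'_1,f'_2\rangle\ge\frac12\langle f_1,f_2\rangle>0$, and the $f'_i$ are bounded. So there is $x'\in S'$ with $f'_1(x'),f'_2(x')\ge\delta$, where $\delta>0$ is a constant. If a chosen test wave $w$ is orthogonal to $f_i$, then
\[
0\le\delta\,w'(x')\le\langle w',f'_i\rangle=O(\eps).
\]
Hence the unit vector $W=U_0^Te_{x'}$ satisfies $\langle W,w\rangle=O(\eps)$ for all chosen test waves. It also satisfies $W(y)=O(\eps)$ for $y\in K$. The test waves and the $e_y$, $y\in K$, span $e_x^\perp$, so $W=\pm e_x+O(\eps)$. The sign is positive because $\langle W,f_1\rangle\ge\delta-O(\eps)$.

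We may therefore set $\Phi(x)=x'$ and continue. After $N$ steps, $U_0$ is within $O(\eps)$ of a permutation matrix, and the estimate follows from \eqref{approx}.

(2) Use the coordinates given by the eigenbasis. In them $H=\operatorname{diag}(\lambda_j)$ and $b_z=(\phi_j(z))_j$, so $A$ is known. Suppose that the vectors $e_y$, $y\in K$, have been computed. Then $P_S$ is known for $S=G\setminus K$, and we can compute the waves $w_{p,t}$ with $t<N$. Later waves give no new supports, and by the Cayley--Hamilton theorem they are linear combinations of earlier waves from the same vertex.

Search for a pair $f_1,f_2$ with $\langle f_1,f_2\rangle>0$ whose test waves span a space of dimension $|S|-1$. Such a pair exists by the Focusing Condition. For any such pair, the test waves vanish at a point $x\in\supp f_1\cap\supp f_2$, so their span is $\R^{S\setminus\{x\}}$. Thus $e_x$ is the unit vector in the range of $P_S$ that is orthogonal to this span and has positive inner product with $f_1$.

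There are $N$ steps, each with at most $N^2(N+|\p G|)^2$ rank computations of polynomial size. Finally $H_{xy}=\langle He_x,e_y\rangle$ and $b_z(x)=\langle b_z,e_x\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Take for $\cA$ the adjacency matrix of $\K$ plus $(c-4)I$. Let $\mathcal M$ be the space of vectors supported in $G^\circ$ that sum to zero over every triangle. They vanish on the boundary and satisfy $HW_0=6W_0$, so $\mathcal M\subseteq\cN$. By Lemmas \ref{transfer} and \ref{flat}, every nonempty $S$ satisfies Definition \ref{focal} with $\mathcal M$ in place of $\cN$. Lemma \ref{invisible} gives $\cN=\mathcal M$. Both parts of Assumption \ref{FC} follow.

(2) Extend $A$ to a matrix $\cA$ by giving the remaining lattice edges the entry $1$ and the remaining diagonal the entry $0$. For $p_k,\bar p_l\in G^\circ$, the difference $\alpha_k-\beta_l$ equals $q(\bar p_l)-q(p_k)$ plus a number depending only on $\mu$ and $g$. As $p_k\neq\bar p_l$, condition \eqref{nonres} excludes only finitely many affine hyperplanes. For all other $q$, apply Lemmas \ref{transfer}, \ref{generic} and \ref{invisible}.

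(3) Let $y_k$, $k\in\Z/6\Z$, be the vertices of the hexagon in cyclic order. Let $t_k\in G$ be the common neighbour of $y_k$ and $y_{k+1}$. For $0<|\delta|<1$, give the edges $t_ky_k$ the weight $1+\delta$, the edges $t_ky_{k+1}$ the weight $1-\delta$, and all other edges the weight $1$. Denote the resulting matrix $H$ by $H_\delta$.

The weighted degrees do not depend on $\delta$. Let $\Pi$ be the cyclic shift. The block of $H_\delta$ on the hexagon is $4I-\Pi-\Pi^T$. The hexagon is coupled to the rest of $G$ only through the $t_k$, by the block $-M_\delta$, where
\[
M_\delta=(1+\delta)I+(1-\delta)\Pi .
\]
This matrix is invertible, and $M_\delta^TM_\delta=M_{-\delta}^TM_{-\delta}$. So $O=M_{-\delta}M_\delta^{-1}$ is orthogonal. Being circulant, it commutes with the hexagon block. Extended by the identity outside the hexagon, $O$ conjugates $H_\delta$ to $H_{-\delta}$ and fixes every $b_z$. Hence the weights with parameters $\delta$ and $-\delta$ give the same data.

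These weights are different, so it suffices to show that an automorphism fixing the boundary is the identity. Suppose that the set $S$ of vertices it moves is nonempty. By Lemma \ref{front}, the automorphism preserves the support of every wave in $S$. It therefore fixes the point $x\in S$ of Lemma \ref{transfer}, which is a contradiction.

The last assertion of the theorem is case (a) of Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{AIM} K. Ando, H. Isozaki, H. Morioka, \emph{Spectral properties of Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e 17 (2016), 2103--2171.

\bibitem{BK} M. Belishev, Y. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{BEILL} E. Bl{\aa}sten, P. Exner, H. Isozaki, M. Lassas, J. Lu, \emph{Inverse problems for locally perturbed lattices -- discrete Hamiltonian and quantum graph}, Ann. H. Lebesgue 7 (2024), 267--305.

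\bibitem{BILL} E. Bl{\aa}sten, H. Isozaki, M. Lassas, J. Lu, \emph{Gel'fand's inverse problem for the graph Laplacian}, J. Spectr. Theory 13 (2023), 1--45; arXiv:2101.10026.

\bibitem{BILL2} E. Bl{\aa}sten, H. Isozaki, M. Lassas, J. Lu, \emph{Inverse problems for discrete heat equations and random walks for a class of graphs}, SIAM J. Discrete Math. 37 (2023), 831--863.

\bibitem{BM} D. Burgarth, K. Maruyama, \emph{Indirect Hamiltonian identification through a small gateway}, New J. Phys. 11 (2009), 103019.

\bibitem{Ge} I. Gel'fand, \emph{Some aspects of functional analysis and algebra}, Proc. Internat. Congress of Mathematicians (Amsterdam, 1954), vol. 1, 253--276.

\bibitem{GR} N. Gillis, R. Rajk\'o, \emph{Partial identifiability for nonnegative matrix factorization}, arXiv:2206.08022.

\bibitem{ILLOY} J. Ilmavirta, M. Lassas, J. Lu, L. Oksanen, L. Ylinen, \emph{Quantum computing algorithms for inverse problems on graphs and an NP-complete inverse problem}, arXiv:2306.05253.

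\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{LGGY} S. Li, Y. Gao, R. Geng, Y. Yang, \emph{Vertex weight reconstruction in the Gel'fand's inverse problem on connected weighted graphs}, arXiv:2407.17222.

\bibitem{MW} A. Moradifam, O. P. Waite, \emph{Inverse wave problems on graphs}, arXiv:2610.21821.

\bibitem{SM} N. Shaked-Monderer, \emph{On the number of CP factorizations of a completely positive matrix}, arXiv:2009.12290.

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{WTC} H. J. van Waarde, P. Tesi, M. K. Camlibel, \emph{Identifiability of undirected dynamical networks: a graph-theoretic approach}, arXiv:1803.05247.

\end{thebibliography}

\end{document}
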